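\documentclass[11pt]{article}
\usepackage{latexsym}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{A short proof of Vodev's dispersive estimates for the
Schr\"odinger equation in dimensions $n\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Vodev's high-frequency dispersive estimates for
$-\Delta+V$ on ${\bf R}^n$, $n\ge 4$, where $V$ is real and
$O(\langle x\rangle^{-\delta})$, $\delta>(n+2)/2$. The proof also reaches the
endpoint of the $L^{p'}\to L^p$ range. One further step extends it to
$\delta>(n+1)/2$.
\end{abstract}

\section{Introduction and statement of results}

We consider the self-adjoint operators $G_0=-\Delta$ and $G=-\Delta+V$ on
$L^2=L^2({\bf R}^n)$, $n\ge4$. The potential is real, measurable and obeys
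$$|V(x)|\le C\langle x\rangle^{-\delta},\qquad
\langle x\rangle=(1+|x|^2)^{1/2}.\eqno{(1.1)}$$
For $a>0$, let $\chi_a$ be a smooth real function which vanishes on
$(-\infty,a]$ and equals $1$ on $[2a,\infty)$. Our aim is a simple proof of the
main theorem of Vodev \cite{V}, in the following slightly stronger form.

\begin{Theorem}
Suppose that (1.1) holds with $\delta>(n+2)/2$, and let $a,\epsilon>0$. Then,
for all $t\neq0$,
$$\left\|e^{itG}G^{-(n-3)/4}\chi_a(G)\right\|_{L^1\to L^\infty}
\le C|t|^{-n/2},\eqno{(1.2)}$$
$$\left\|e^{itG}\chi_a(G)\langle x\rangle^{-n/2-\epsilon}
\right\|_{L^2\to L^\infty}\le C_\epsilon|t|^{-n/2}.\eqno{(1.3)}$$
If $0\le q\le(n-3)/2$ and $2\le p\le\frac{2(n-1-2q)}{n-3-2q}$, then, with
$1/p+1/p'=1$ and $\alpha=1-2/p$,
$$\left\|e^{itG}G^{-\alpha q/2}\chi_a(G)\right\|_{L^{p'}\to L^p}
\le C|t|^{-\alpha n/2}.\eqno{(1.4)}$$
\end{Theorem}

{\bf Remark 1.} In \cite{V} the upper endpoint for $p$ is excluded from (1.4),
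and Remark 3 there predicts that it can be included. We read (1.2) as the case
$q=(n-3)/2$, $p=\infty$ of (1.4).

\medskip
The proof is complete at the end of Section 5. Section 6, which is not needed
for Theorem 1.1, pushes the same argument further.

\begin{Theorem}
The conclusions of Theorem 1.1 remain true for $\delta>(n+1)/2$.
\end{Theorem}

{\bf Remark 2.} This was anticipated in the introduction of \cite{V}, and it is
the high-frequency part of a conjecture of Moulin and Vodev
\cite[Remark 3]{MV}. We know of no earlier proof. We do not treat low
frequencies.

\medskip
For $n=3$ and $\delta>2$ the $L^1\to L^\infty$ estimate holds with no loss of
derivatives, by a result of Goldberg \cite{G}; see also \cite{GS,BG}. For
$n\ge4$ it holds with no loss if $V$ has some regularity \cite{JSS,Y}, and
Goldberg and Visan \cite{GV} showed that decay alone is not enough. The proof
in \cite{V} rests on three things. The first is a family of weighted $L^2$ decay
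estimates for $e^{itG}$, obtained from the H\"older regularity of the resolvent.
The second is a set of $L^p$ and weighted bounds for $\psi(h^2G)$, whose proof
was corrected in \cite[Appendix 1]{MV}. The third is a long analysis of the
first Duhamel term. Cardoso, Cuevas and Vodev \cite{CCV} carried that method
over to more general operators, under a stronger decay assumption.

We need none of the three. We cut the potential off at dyadic radii $\rho$ and
telescope the operator $V-V(G-\lambda^2-i0)^{-1}V$. The piece at radius $\rho$
is small and lives in the ball of that radius. It is also smooth in $\lambda$,
each derivative costing a factor $\rho$; this comes from Bessel's equation, read
as a commutator identity for the free resolvent. Point masses are replaced by
heat kernels of $G$, which disposes of the local singularity of the resolvent.
A single one-dimensional estimate (Lemma 2.2) then bounds every term, the first
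Born term included. Apart from textbook facts, we quote only Agmon's limiting
absorption principle and Stein's interpolation theorem.

Several ingredients are borrowed. From \cite{V} we keep the frequency
decomposition (4.3), the separate treatment of the first Born term, and the
interpolation with an $L^2$ bound coming from Kato smoothing \cite{K2}. Taking
the phase $e^{i\lambda|x|}$ out of Stone's formula, and bounding what remains by
the $L^1$ norm of its Fourier transform, goes back to \cite{RS,GS}. Smoothing by
$e^{-\tau G}$ is a familiar device \cite{Si}. So is the conversion of decay into
regularity by dyadic cut-offs, which is used in commutator theory \cite{ABG}.

\section{Preliminary estimates}

We fix $a$ and put $m=(n-1)/2$, so that $m-1=(n-3)/2$ and $m+1/2=n/2$.
Always $0<h\le1$ and $t\ne0$. Constants never depend on $h$, $t$, the points
$x,y,z$ or the lengths $\rho,\ell,r,L$. We write $\|\cdot\|$ for the norm of
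$L^2$ or of operators on $L^2$, and $(f,g)=\int fg$ for the {\it bilinear}
pairing. The characteristic function of $\{|x|\le\rho\}$ is denoted by $1_\rho$.
Choose $s>1/2$ with $\kappa:=\delta-2s>n/2$, and set
$$w=\langle x\rangle^{-s},\qquad U=w^{-2}V=O(\langle x\rangle^{-\kappa}).$$
Before Section 5 we use only that $\kappa>0$.

For $\lambda$ in the open first quadrant let $R_0(\lambda)=(G_0-\lambda^2)^{-1}$
and $R(\lambda)=(G-\lambda^2)^{-1}$. By \cite{K1}, $G$ has no positive
eigenvalues. The limiting absorption principle \cite[Section 4 and Appendix A]{A},
which requires only $\delta>1$ and $s>1/2$, then says the following. The
operators $wR(\lambda)w$ and $A(\lambda):=wR_0(\lambda)w$ extend
norm-continuously to $\lambda>0$, and
$$\|A(\lambda)\|\le C\lambda^{-1},\qquad\lambda\ge\sqrt a.\eqno{(2.1)}$$
By the resolvent identity, $1+UA$ has the inverse $1-UwRw$. This inverse is
bounded on $[\sqrt a,\infty)$, because it is continuous and $A\to0$ at infinity.
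Put
$$S(\lambda)=(1+UA(\lambda))^{-1}U,\qquad u_f(\lambda)=wR_0(\lambda)f
\quad(f\in wL^2).$$
Then $R-R_0=-R_0wSwR_0$. So, for real $f,g\in wL^2$ and $F\in C_0^\infty({\bf R})$
supported in $[a,\infty)$, Stone's formula reads
$$\big((F(G)-F(G_0))f,g\big)=-\frac2\pi\int_0^\infty F(\lambda^2)\,
{\rm Im}\,(Su_f,u_g)\,\lambda\,d\lambda.\eqno{(2.2)}$$

The kernel of $R_0(\lambda)$ is $K(\lambda,|x-y|)$, where, with $\nu=(n-2)/2$,
$$K(\lambda,r)=\frac i4\left(\frac{\lambda}{2\pi r}\right)^\nu
H^{(1)}_\nu(\lambda r)=r^{2-n}e^{i\lambda r}k(\lambda r).\eqno{(2.3)}$$
Hankel's integral \cite[\S6.12]{W} gives
$k(\tau)=c_n\int_0^\infty e^{-\sigma}\sigma^{m-1}(\tau+i\sigma/2)^{m-1}d\sigma$.
Hence
$$|\tau^jk^{(j)}(\tau)|\le C_j(1+\tau)^{m-1},\qquad\tau>0,\ j\ge0.\eqno{(2.4)}$$
Bessel's equation for $H_\nu^{(1)}$ takes the form
$$\partial_\lambda^2K=(n-3)\lambda^{-1}\partial_\lambda K-r^2K.\eqno{(2.5)}$$

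The first lemma is the classical local energy estimate. We include the Plancherel
proof, which follows \cite{KPV}.

\begin{lemma}
For $f\in wL^2$ we have
$$\int_0^\infty\lambda^2\|u_f(\lambda)\|^2d\lambda\le C\|f\|^2.\eqno{(2.6)}$$
\end{lemma}

{\it Proof.} For ${\rm Im}\,\lambda>0$ we have
$-i\lambda R_0(\lambda)=\int_0^\infty e^{i\lambda\tau}\cos(\tau\sqrt{G_0})d\tau$.
By Plancherel's theorem and Fatou's lemma, it is enough to show that
$\int_{\bf R}\|we^{i\tau\sqrt{G_0}}f\|^2d\tau\le C\|f\|^2$ for $f\in L^2$.
Splitting $\hat f$ into $2n$ pieces, we may assume that $\xi_1\ge|\xi|/\sqrt n$
on its support. Write $x=(x_1,x')$, and use $|\xi|$ in place of $\xi_1$ as a
variable in the Fourier integral. Plancherel's theorem in $(\tau,x')$ gives, for
every $x_1$,
$$\int\!\!\int|e^{i\tau\sqrt{G_0}}f|^2d\tau\,dx'
=c\int|\hat f(\xi)|^2\frac{|\xi|}{\xi_1}\,d\xi\le C\|f\|^2.$$
Now multiply by $\langle x_1\rangle^{-2s}\ge w^2$ and integrate in $x_1$.
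\eproof

Let $I_h=[\sqrt a/h,\sqrt{2a}/h]$. For a function $b(\lambda)$ whose values are
numbers, elements of $L^2$ or operators, we set
$$|b|_{\ell,p}=\max_{0\le j\le n}\ell^{-j}\|\partial_\lambda^jb\|_{L^p(I_h)},
\qquad \ell>0,\quad p=2,\infty.$$
These norms decrease as $\ell$ grows, and we use freely that
$$|bc|_{\ell,p}\le C|b|_{\ell,\infty}|c|_{\ell,p},\qquad
|b|_{\ell,2}\le Ch^{-1/2}|b|_{\ell,\infty},\qquad
|e^{ir\lambda}|_{\ell,\infty}\le(1+|r|/\ell)^n.\eqno{(2.7)}$$
Given a smooth $\varphi$ supported in $[a,2a]$, define
$$J[c]=\int_{I_h}e^{it\lambda^2}\varphi(h^2\lambda^2)\,{\rm Im}\,c(\lambda)\,
\lambda\,d\lambda.$$

\begin{lemma}
Let $\ell\ge h$, $r\ge0$ and $\theta=h(\ell+r)/|t|$. For scalar $b$ we have
$$\left|J[e^{ir\lambda}b]\right|\le C\|\varphi\|_{C^n}\,h^{m-1}|t|^{-n/2}
\min(\theta,\theta^{-1})^m\,(\ell+r)^m\,\ell^{1/2}|b|_{\ell,2}.\eqno{(2.8)}$$
\end{lemma}

{\it Proof.} Let $\|\varphi\|_{C^n}=1$. We must bound
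$\int e^{it\lambda^2\pm ir\lambda}B_0\,d\lambda$, where $B_0$ is
$\lambda\varphi(h^2\lambda^2)$ times $b$ or $\bar b$. Note that
$|B_0|_{\ell,2}\le Ch^{-1}|b|_{\ell,2}$. Integration by parts replaces $B_j$ by
$B_{j+1}=-(\partial_\lambda\pm ir)(B_j/2it\lambda)$. Since $\lambda\sim h^{-1}$
and $h\le\ell$,
$$\|B_j\|_{L^2}+\ell^{-1}\|B_j'\|_{L^2}\le C\theta^j|B_0|_{\ell,2},
\qquad 0\le j\le n-1.$$
The Fourier transform of $e^{it\lambda^2\pm ir\lambda}$ has modulus
$c|t|^{-1/2}$. By the Cauchy--Schwarz inequality, the integral is therefore at
most
$$C|t|^{-1/2}\|\hat B_j\|_{L^1}\le C|t|^{-1/2}\ell^{1/2}
\left(\|B_j\|_{L^2}+\ell^{-1}\|B_j'\|_{L^2}\right)
\le Ch^{-1}|t|^{-1/2}\theta^j\ell^{1/2}|b|_{\ell,2}.$$
The better of the choices $j=0$ and $j=n-1=2m$ gives (2.8).
\eproof

By separating the regions $|z-x|\le|z|$ and $|z-x|\ge|z|$ one sees that
$$\sup_x\int\langle z\rangle^{-\beta}|z-x|^{-\gamma}dz<\infty
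\qquad\mbox{if }\ 0<\gamma<n<\beta+\gamma.\eqno{(2.9)}$$
It follows that, for $\rho\ge1$,
$$\left\|1_\rho w\,|\cdot-x|^{-m}\right\|\le C(1+|x|/\rho)^{-m}.\eqno{(2.10)}$$
For $|x|\le2\rho$ this is (2.9) with $\beta=2s$, $\gamma=n-1$. For $|x|\ge2\rho$
we first use that $|z-x|\ge|x||z|/2\rho$ when $|z|\le\rho$.

Let $g_x(y)$ and $g_x^0(y)=(4\pi h^2)^{-n/2}e^{-|x-y|^2/4h^2}$ be the kernels of
$e^{-h^2G}$ and $e^{-h^2G_0}$. Both are real and symmetric. We abbreviate
$u_{g_x}$ to $u_x$.

\begin{lemma}
For all $x$, all $z\neq x$ and $\rho\ge1$ we have
$$|g_x-g_x^0|\le Ch^2g_x^0,\eqno{(2.11)}$$
$$\left|e^{-i\lambda|z-x|}u_x(\lambda,z)\right|_{h,\infty}
\le Ch^{1-m}w(z)|z-x|^{-m},\eqno{(2.12)}$$
$$\left|e^{-i\lambda|x|}1_\rho u_x\right|_{\rho,\infty}
\le Ch^{1-m}(1+|x|/\rho)^{-m}.\eqno{(2.13)}$$
In (2.13), $u_x$ is regarded as a function of $\lambda$ with values in $L^2$.
\end{lemma}

{\it Proof.} The free heat kernel is positive. Hence the term of order $j$ in
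the Dyson series for $e^{-h^2G}$ has a kernel bounded by
$(h^2\|V\|_{L^\infty})^jg_x^0(y)/j!$. Summing over $j\ge1$ gives (2.11).

Next, $||z-y|-|z-x||\le|x-y|$. So by (2.3), (2.4) and (2.11), the left side of
(2.12) is at most
$$Cw(z)h^{2-n}\int\Phi\Big(\frac{z-y}h\Big)\Big(1+\frac{|x-y|}h\Big)^n
g_x^0(y)\,dy,\qquad\Phi(z)=|z|^{2-n}(1+|z|)^{m-1}.$$
The function $\Phi$ is locally integrable and is $O(|z|^{-m})$ at infinity. Its
convolution with a rapidly decreasing function is thus
$O(\langle z\rangle^{-m})$. Hence the integral is $O(h^m|z-x|^{-m})$, and (2.12)
follows because $2-n=1-2m$.

Finally, $||z-x|-|x||\le\rho$ for $|z|\le\rho$. So (2.13) follows from (2.12),
(2.7) and (2.10).
\eproof

\section{$L^2\to L^2$ estimates}

\begin{lemma}
If $F\in C_0^\infty({\bf R})$ is supported in $[a,\infty)$, then
$$\|F(G)-F(G_0)\|\le C\sup_{\mu\ge a}\mu^{-1/2}|F(\mu)|.\eqno{(3.1)}$$
\end{lemma}

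{\it Proof.} In (2.2), use the boundedness of $S$, the Cauchy--Schwarz
inequality and (2.6). The functions in $wL^2$ are dense in $L^2$.
\eproof

The following decomposition is the main point of the proof.

\begin{prop}
There is $\rho_0\ge1$ with the following property. With $\rho$ running through
$\rho_0,2\rho_0,4\rho_0,\dots$, we can write
$$U=\sum_\rho W_\rho,\qquad S(\lambda)=\sum_\rho D_\rho(\lambda),
\qquad\lambda\ge\sqrt a,$$
where $W_\rho=1_\rho W_\rho$ is a real function which is $O(\rho^{-\kappa})$,
$D_\rho=1_\rho D_\rho1_\rho$, and
$$|D_\rho|_{\rho,\infty}\le C\rho^{-\kappa},\qquad
|D_\rho-W_\rho|_{\rho,\infty}\le Ch\rho^{-\kappa}.\eqno{(3.2)}$$
\end{prop}

We deduce it from a property of the free resolvent.

\begin{lemma}
For $\rho\ge1$ and $f=1_\rho f\in L^2$ we have
$$|1_\rho A1_\rho|_{\rho,\infty}\le Ch,\qquad
|1_\rho u_f|_{\rho,2}\le Ch\|f\|.\eqno{(3.3)}$$
\end{lemma}

{\it Proof.} Take either $M=1_\rho A1_\rho$ and $p=\infty$, or
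$M=1_\rho wR_01_\rho$ and $p=2$. By (2.3) and (2.4), $M$ is a smooth
operator-valued function of $\lambda>0$. So the numbers
$$N_j=\rho^{-j}\sup_{\|f\|=1}\|\partial_\lambda^jM(\lambda)f\|_{L^p(I_h;L^2)}$$
are finite. We have $N_0\le Ch$, by (2.1) in the first case and by (2.6) in the
second. Let $X_i$ be multiplication by $x_i1_\rho$. Commuting with $X_i$
multiplies the kernel of $M$ by $x_i-y_i$, so (2.5) says that
$$M''=(n-3)\lambda^{-1}M'-\sum_{i=1}^n[X_i,[X_i,M]].$$
We differentiate this $j$ times. Since $\|X_i\|\le\rho$ and
$\lambda^{-1}\le C\rho$, we get
$$N_{j+2}\le C_j(N_0+\dots+N_{j+1}),\qquad j\ge0.$$
The length of $I_h$ is at least $c/\rho$. Taylor's formula with step
$\pm\varepsilon/\rho$ thus gives the usual inequality
$N_1\le C\varepsilon N_2+C\varepsilon^{-1}N_0$ for all small $\varepsilon>0$.
Together with $N_2\le C(N_0+N_1)$, this yields $N_1\le CN_0$. By induction,
$N_j\le C_jh$ for every $j$.
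\eproof

{\it Proof of Proposition 3.2.} Let $U_\rho=1_\rho U$, so that
$\|(U-U_\rho)A\|\le C\rho^{-\kappa}$. If $\rho_0$ is large, a Neumann series
shows that $1+U_\rho A$ has an inverse bounded uniformly in $\rho\ge\rho_0$ and
$\lambda\ge\sqrt a$. The same then holds for its transpose $1+AU_\rho$. Define
$$S_\rho=(1+U_\rho A)^{-1}U_\rho=U_\rho(1+AU_\rho)^{-1}.$$
These operators are uniformly bounded, are symmetric for the bilinear pairing,
satisfy $S_\rho=1_\rho S_\rho1_\rho$, and converge uniformly to $S$. The two
inverses above equal $1-S_\rho A$ and $1-AS_\rho$. Put
$W_\rho=U_\rho-U_{\rho/2}$ and $D_\rho=S_\rho-S_{\rho/2}$, with the convention
$U_{\rho_0/2}=S_{\rho_0/2}=0$. Subtracting the second expression for one
operator from the first expression for another, we find
$$D_\rho=(1-S_\rho A)W_\rho(1-AS_{\rho/2}),\eqno{(3.4)}$$
$$S_\rho(\lambda)-S_\rho(\lambda')
=-S_\rho(\lambda)\big(A(\lambda)-A(\lambda')\big)S_\rho(\lambda').$$
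In both identities $A$ may be replaced by $A_\rho=1_\rho A1_\rho$. The second one
gives $S_\rho'=-S_\rho A_\rho'S_\rho$. By (3.3) and induction on the number of
derivatives, $|S_\rho|_{\rho,\infty}\le C$. Now expand (3.4). The first term is
$W_\rho$. Each of the other three contains $W_\rho$ and a factor $A_\rho$, and
$|A_\rho|_{\rho,\infty}\le Ch$. This proves (3.2).
\eproof

\section{Proof of Theorem 1.1}

For a smooth $\psi$ supported in $[a,2a]$, let $\Psi(t;h;x,y)$ be the kernel of
$$\Psi(t;h)=e^{itG}\psi(h^2G)-e^{itG_0}\psi(h^2G_0).$$
The theorem is a consequence of Lemma 3.1 and the next proposition.

\begin{prop}
If $\|\psi\|_{C^n}\le1$, then for all $x,y$ and all $L\ge1$,
$$\int_0^1h^{m-1}|\Psi(t;h;x,y)|\frac{dh}h\le C|t|^{-n/2},\eqno{(4.1)}$$
$$\|\Psi(t;h)1_L\|_{L^2\to L^\infty}\le ChL^{n/2}|t|^{-n/2}.\eqno{(4.2)}$$
\end{prop}

For $\zeta\in{\bf C}$ put $\psi_\zeta(\mu)=2\mu^{1-\zeta}\chi_a'(\mu)$. For
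$0<\eta<1$ we have
$$\mu^{-\zeta}\big(\chi_a(\mu)-\chi_a(\eta^2\mu)\big)
=\int_\eta^1h^{2\zeta}\psi_\zeta(h^2\mu)\frac{dh}h.\eqno{(4.3)}$$
Let $F_\zeta(\mu)$ be $e^{it\mu}$ times this function, and let
$T_\zeta=F_\zeta(G)-F_\zeta(G_0)$. This is an entire family of bounded operators
on $L^2$, bounded on vertical strips. For ${\rm Re}\,\zeta$ in a bounded set we
have $\|\psi_\zeta\|_{C^n}\le C(1+|\zeta|)^n$. So (3.1) and (4.1) give, uniformly
in $\eta$,
$$\|T_\zeta\|_{L^2\to L^2}\le C\qquad\mbox{if }\ {\rm Re}\,\zeta\ge-1/2,$$
$$\|T_\zeta\|_{L^1\to L^\infty}\le C(1+|\zeta|)^n|t|^{-n/2}
\qquad\mbox{if }\ {\rm Re}\,\zeta\ge(n-3)/4.$$
The condition on $p$ in the theorem says precisely that
$\beta:=\frac12-\frac\alpha4(n-1-2q)$ is nonnegative. We apply Stein's
interpolation theorem \cite{St} to $e^{\zeta^2}T_\zeta$ in the strip
$\beta-\frac12\le{\rm Re}\,\zeta\le\beta+\frac{n-3}4$. Since
$(1-\alpha)(\beta-\frac12)+\alpha(\beta+\frac{n-3}4)=\alpha q/2$, we obtain
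$$\|T_{\alpha q/2}\|_{L^{p'}\to L^p}\le C|t|^{-\alpha n/2}.$$
Next we cut $\langle x\rangle^{-n/2-\epsilon}$ into dyadic shells. By (4.2) and
(4.3),
$$\|T_0\langle x\rangle^{-n/2-\epsilon}\|_{L^2\to L^\infty}
\le C|t|^{-n/2}\sum_{j\ge0}2^{-j\epsilon}.$$

For $\zeta\ge0$, the operators $T_\zeta$ converge strongly on $L^2$, as
$\eta\to0$, to
$$e^{itG}G^{-\zeta}\chi_a(G)-e^{itG_0}G_0^{-\zeta}\chi_a(G_0).$$
It remains to check the three estimates for $G_0$. The operator
$G_0^{-\zeta}\chi_a(G_0)$ is a convolution with a finite measure. This follows
from (4.3) if $\zeta>0$, and from $1-\chi_a(|\xi|^2)\in C_0^\infty$ if $\zeta=0$.
We conclude by the bound
$\|e^{itG_0}\|_{L^{p'}\to L^p}\le C|t|^{-\alpha n/2}$ and the inclusion
$\langle x\rangle^{-n/2-\epsilon}L^2\subset L^1$.
\eproof

\section{Proof of Proposition 4.1}

{\it Proof of (4.1).} Let $\varphi(\mu)=e^{2\mu}\psi(\mu)$ and
$F(\mu)=e^{it\mu}\varphi(h^2\mu)$. Then
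$e^{itG}\psi(h^2G)=e^{-h^2G}F(G)e^{-h^2G}$, and likewise for $G_0$. Hence
$$\Psi(t;h;x,y)=(F(G)g_y,g_x)-(F(G_0)g_y^0,g_x^0).$$
The operator $\varphi(h^2G_0)$ is bounded on $L^1$ with norm at most
$C\|\varphi\|_{C^n}$, so $\|F(G_0)\|_{L^1\to L^\infty}\le C|t|^{-n/2}$. By
(2.11), replacing $g_x^0,g_y^0$ with $g_x,g_y$ costs $O(h^2|t|^{-n/2})$. Thus
(2.2) and Proposition 3.2 give
$$|\Psi(t;h;x,y)|\le\big|J[(Uu_y,u_x)]\big|
+\sum_\rho\big|J[((D_\rho-W_\rho)u_y,u_x)]\big|+Ch^2|t|^{-n/2}.\eqno{(5.1)}$$
The last term is harmless.

For the sum, write $((D_\rho-W_\rho)u_y,u_x)=e^{ir\lambda}b$ with $r=|x|+|y|$.
By (2.7), (2.13) and (3.2),
$$|b|_{\rho,2}\le Ch^{-1/2}\cdot h\rho^{-\kappa}\cdot h^{2-2m}(1+r/\rho)^{-m}.$$
Lemma 2.2 with $\ell=\rho$ yields
$$\big|J[((D_\rho-W_\rho)u_y,u_x)]\big|
\le Ch^{3/2-m}\rho^{n/2-\kappa}|t|^{-n/2}.\eqno{(5.2)}$$
Since $\kappa>n/2$, this is summable in $\rho$. Its contribution to (4.1) is at
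most $C|t|^{-n/2}\int_0^1h^{-1/2}dh$.

For the first term of (5.1), we apply Lemma 2.2 under the integral sign in
$(Uu_y,u_x)=\int Uu_yu_x\,dz$. Put $r_1=|z-x|$ and $r_2=|z-y|$, and take
$r=r_1+r_2$ and $\ell=h$. By (2.7) and (2.12),
$$h^{m-1}\big|J[(Uu_y,u_x)]\big|\le C|t|^{-n/2}\int|V(z)|
\left(\frac{1+r_1+r_2}{r_1r_2}\right)^m\min(\theta,\theta^{-1})^m\,dz,$$
where $\theta=h(h+r)/|t|$. As $dh/h\le d\theta/\theta$, the integral of
$\min(\theta,\theta^{-1})^m$ against $dh/h$ is at most $2/m$. What remains is
bounded by
$$C|t|^{-n/2}\sum_{j=1}^2\int|V(z)|\left(r_j^{-m}+r_j^{-2m}\right)dz.$$
This is $O(|t|^{-n/2})$ by (2.9), because $\delta>(n+1)/2$.

\medskip
{\it Proof of (4.2).} Let $f=1_Lf$ be real, so that
$\|f\|_{L^1}\le CL^{n/2}\|f\|$. This time we take $\varphi(\mu)=e^\mu\psi(\mu)$
and define $F$ as before. Then
$\Psi(t;h)f(x)=(F(G)f,g_x)-(F(G_0)f,g_x^0)$, and the argument for (5.1) gives
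$$|\Psi(t;h)f(x)|\le\sum_\rho\big|J[(D_\rho u_f,u_x)]\big|
+Ch^2L^{n/2}|t|^{-n/2}\|f\|.$$
Write $(D_\rho u_f,u_x)=e^{i|x|\lambda}b$ and take $\ell=\rho L$. By (3.2), and
by (2.13) and (3.3) on the ball of radius $\ell$,
$$|b|_{\ell,2}\le C\rho^{-\kappa}\cdot h\|f\|\cdot h^{1-m}(1+|x|/\ell)^{-m}.$$
Lemma 2.2 now yields
$$\big|J[(D_\rho u_f,u_x)]\big|
\le ChL^{n/2}\rho^{n/2-\kappa}|t|^{-n/2}\|f\|,\eqno{(5.3)}$$
and we sum over $\rho$. This finishes the proof of Proposition 4.1, and with it
that of Theorem 1.1.
\eproof

\section{Proof of Theorem 1.2}

Now let $\delta>(n+1)/2$, and choose $s>1/2$ so that $\kappa>m$. The condition
$\kappa>n/2$ was used only to sum (5.2) and (5.3). It therefore suffices to prove
those two bounds with $\rho^{m-\kappa}$ in place of $\rho^{n/2-\kappa}$. We gain
the factor $\rho^{-1/2}$ by removing the outgoing phase point by point, as we did
for the first Born term. Below, $z$ denotes the variable of the functions $Af$
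and $u_f$.

\begin{lemma}
For $\rho\ge1$ and $f=1_\rho f\in L^2$ we have
$$\left|e^{-i\lambda|z|}A1_\rho\right|_{\rho,\infty}\le Ch,\qquad
\left|e^{-i\lambda|z|}u_f\right|_{\rho,2}\le Ch\|f\|.\eqno{(6.1)}$$
\end{lemma}

{\it Proof.} On $|z|\le4\rho$ this follows from Lemma 3.3. Let $|z|>4\rho$,
$|y|\le2\rho$ and $r=|z-y|\ge2\rho$. The function $H_\nu^{(1)}$ has no positive
zeros, and $\tau^{1-m}k(\tau)$ has a nonzero limit at infinity. By (2.4), the
functions $k_l=\tau^lk^{(l)}/k$ are thus bounded on $\tau\ge\sqrt a$, together
with all their derivatives under $\tau\partial_\tau$. By (2.3),
$$\partial_\lambda^j\big(e^{-i\lambda|z|}K(\lambda,r)\big)
=Q_j\,e^{-i\lambda|z|}K(\lambda,r),\qquad
Q_j=\sum_{l=0}^j{j\choose l}\big(i(r-|z|)\big)^{j-l}\lambda^{-l}k_l(\lambda r),$$
and $|\partial_y^\beta Q_j|\le C_{j,\beta}\rho^{j-|\beta|}$ for every multi-index
$\beta$. We separate the variables in the standard way. Cut $Q_j$ off smoothly
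between $|y|=\rho$ and $|y|=2\rho$, and expand it in a Fourier series on
$[-\pi\rho,\pi\rho]^n$. For $|y|\le\rho$ this gives
$$Q_j=\sum_{\gamma\in{\bf Z}^n}c_\gamma(\lambda,z)e^{i\gamma\cdot y/\rho},
\qquad|c_\gamma|\le C\rho^j\langle\gamma\rangle^{-n-1}.$$
So on $|z|>4\rho$ we have
$\partial_\lambda^j(e^{-i\lambda|z|}u_f)
=e^{-i\lambda|z|}\sum_\gamma c_\gamma u_{f_\gamma}$, where
$f_\gamma=e^{i\gamma\cdot y/\rho}f$. The second bound in (6.1) now follows from
(2.6). The first follows from (2.1), because $Af=u_{wf}$.
\eproof

For scalar $b$ put $[b]_\ell=\ell^{1/2}|b|_{\ell,2}$. This norm plays the role
that the Wiener algebra norm has in \cite{BG}. For $\ell\ge h$, Sobolev's
inequality on $I_h$ gives
$\|\partial_\lambda^jb\|_{L^\infty}\le C\ell^j[b]_\ell$ when $j<n$. Hence
$$[b_1b_2]_{\ell_2}\le C[b_1]_{\ell_1}[b_2]_{\ell_2},
\qquad h\le\ell_1\le\ell_2.\eqno{(6.2)}$$
Indeed, in Leibniz's formula we put the factor coming from $b_1$ in $L^\infty$,
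except in the term $b_2\partial_\lambda^nb_1$, where we put it in $L^2$.

Fix $\rho$. We say that $v(\lambda,z)$ has {\it type} $(d,\mu)$ if there are a
number $\ell\ge h$ and a function $r(z)\ge0$ such that $\ell+r(z)\le d$ for
$|z|\le\rho$ and
$$\int_{|z|\le\rho}\big[e^{-i\lambda r(z)}v(\lambda,z)\big]_\ell^2\,dz\le\mu^2.$$
Suppose $v_1$ and $v_2$ have types $(d_1,\mu_1)$ and $(d_2,\mu_2)$. We apply
Lemma 2.2 and (6.2) for each $z$, and then the Cauchy--Schwarz inequality in $z$.
The result is
$$\big|J[(W_\rho v_1,v_2)]\big|
\le Ch^{m-1}|t|^{-n/2}\rho^{-\kappa}(d_1+d_2)^m\mu_1\mu_2.\eqno{(6.3)}$$

By (3.4) and the symmetry of $A$ and $S_\rho$, for any $u,\tilde u\in L^2$,
$$(D_\rho u,\tilde u)=\Big(W_\rho\Big(u-\sum_{\sigma<\rho}AD_\sigma u\Big),\
\tilde u-\sum_{\sigma\le\rho}AD_\sigma\tilde u\Big),\eqno{(6.4)}$$
where $\sigma$ runs through $\rho_0,2\rho_0,\dots$. Let $f=1_Lf$, and set
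$\mu_x=h^{1-m}(1+|x|/\rho)^{-m}$ and $\mu_f=hL^{1/2}\|f\|$. For $\sigma\le\rho$,
the functions that occur in (6.4) have the following types.
$$\begin{array}{l|llll}
v&r(z)&\ell&d&\mu\\ \hline
u_x&|z-x|&h&2\rho+|x|&C\mu_x\\
AD_\sigma u_x&|z|+|x|&\sigma&2\rho+|x|&Ch^{1/2}\sigma^{1/2-\kappa}\mu_x\\
u_f&|z|&L&2\rho L&C\mu_f\\
AD_\sigma u_f&|z|&\sigma L&2\rho L&Ch\sigma^{1/2-\kappa}\mu_f
\end{array}$$
The first row follows from (2.12) and (2.10). For the other rows, Fubini's
theorem shows that we may take $\mu=C\ell^{1/2}|e^{-i\lambda r}v|_{\ell,2}$. The
third row is then (6.1). For the second and fourth rows we write
$$e^{-i\lambda|z|}AD_\sigma u=(e^{-i\lambda|z|}A1_\sigma)\,D_\sigma\,(1_\sigma u)$$
and use (6.1) and (3.2), together with (2.13) or (3.3) respectively.

We insert (6.4) into $J$ and apply (6.3) to each term. The sums over $\sigma$ are
bounded, because $\kappa>1/2$. Every term of $((D_\rho-W_\rho)u_y,u_x)$ contains
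a factor from the second row, and
$(4\rho+|x|+|y|)^m\mu_x\mu_y\le C\rho^mh^{2-2m}$. Therefore
$$\big|J[((D_\rho-W_\rho)u_y,u_x)]\big|\le Ch^{3/2-m}\rho^{m-\kappa}|t|^{-n/2}.$$
In the same way, $(2\rho L+2\rho+|x|)^m\mu_x\le C(\rho L)^mh^{1-m}$ gives
$$\big|J[(D_\rho u_f,u_x)]\big|\le ChL^{n/2}\rho^{m-\kappa}|t|^{-n/2}\|f\|.$$
These are the required improvements of (5.2) and (5.3).
\eproof

\end{document}
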